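\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,theorem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{{\bf Proof}.\ }{\hfill $\square$\medskip}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Enstrophy growth in the viscous Burgers equation \\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pelinovsky's theorem on the size and the time of the enstrophy peak
for the viscous Burgers equation on the unit circle. The initial data consist of a front of
amplitude $4k$ and width $1/l$ placed on a linear wave. The maximum principle for the flux bounds
the enstrophy from above, and comparison with one explicit solution bounds it from below.
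No convergence to a viscous shock needs to be proved. Both regimes of the theorem,
$l \asymp k$ and $l \asymp \log k$, follow from the same pair of inequalities, with explicit constants.
The argument also shows that the peak time has the exact order $(kl)^{-1}\log l$ if $l$ is large
and $l/k$ stays away from $[4,\infty)$. For $l \asymp \log k$, this improves the known bound.
\end{abstract}

\section{Introduction}

Let $u$ solve the viscous Burgers equation
\begin{equation}
\label{Burgers}
\left\{ \begin{array}{ll} u_t + 2u u_x = u_{xx}, & x \in \T, \; t > 0,\\
u(x,0) = u_0(x), & x \in \T, \end{array} \right.
\end{equation}
on $\T = \left[-\frac12,\frac12\right]$ with periodic boundary conditions. Its energy and enstrophy are
$$
K(u) = \frac12 \int_{\T} u^2 \, dx, \qquad E(u) = \frac12 \int_{\T} u_x^2 \, dx.
$$
Advection steepens the solution and viscosity smooths it. The question is how large $E$ becomes, and when,
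if the initial enstrophy $\cE = E(u_0)$ is large. It serves as a model for the corresponding
question about the Navier--Stokes equations; see the survey \cite{Protas}.

Lu and Doering \cite{LD} showed that the instantaneous growth rate of $E$ can have the order $\cE^{5/3}$
and no larger. Ayala and Protas \cite{AP} found numerically that such growth is not sustained.
Their optimal solutions reach an enstrophy of order $\cE^{3/2}$ at a time of order $\cE^{-1/2}$.

Pelinovsky \cite{P1} studied these observations analytically for the data
\begin{equation}
\label{data}
u_0(x) = 4k \left( 2x - \lambda \tanh(lx) \right), \qquad \lambda := \coth(l/2), \qquad k, l > 0.
\end{equation}
For $l = k$, this is the maximizer of Lu and Doering up to exponentially small terms.
Let $T_*$ be a time of maximal enstrophy and $u_* = u(\cdot,T_*)$.
The main result of \cite{P1} (Theorem 2 in the arXiv version) gives the rates in Table I as $k \to \infty$.
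Its proof is carried out for $l = k$ and for $l$ equal to a large multiple of $\log k$.
It establishes convergence to a viscous shock on the line by heat kernel estimates, and then transfers this
convergence to a moving interval by energy estimates in $H^2$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
Regime & $T_*$ & $E(u_*)$ & $K(u_*)$ \\ \hline
$l \asymp k$ & $\cE^{-2/3} \log \cE$ & $\cE$ & $\cE^{2/3}$ \\ \hline
$l \asymp \log k$ & $\cE^{-1/2} \log^{1/2} \cE$ & $\cE^{3/2} \log^{-3/2} \cE$ & $\cE \log^{-1} \cE$ \\ \hline
\end{tabular}

\smallskip
{\bf Table I:} The rates stated in \cite{P1}.
\end{center}

Here $A \asymp B$ means that $A/B$ lies between two positive constants,
whereas $A = O(B)$ will denote an upper bound only.

Two later works are closely related. In \cite{P2}, Pelinovsky obtained the rates of Ayala and Protas by the Laplace method,
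for data $k f(x)$ with a fixed odd $C^3$ profile $f$ that is convex on a half-period.
Albritton and De Nitti \cite{AD} proved the bound $E = O(\cE^{3/2})$ for all data, and gave a short
proof of its sharpness by a vanishing viscosity argument. Neither result determines $T_*$ for the data (\ref{data})
with $l \to \infty$, and we know of no proof of Table I other than the original one.

We shall prove all entries of Table I as upper bounds, together with the exact orders in Table II.
The differences between the two tables are explained in Remark \ref{remark-compare}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
Regime & $T_*$ & $E(u_*)$ & $K(u_*)$ \\ \hline
$l \asymp k$, $\limsup l/k < 4$ & $\cE^{-2/3} \log \cE$ & $\cE$ & $\cE^{2/3}$ \\ \hline
$l \asymp \log k$ & $\cE^{-1/2} \log^{-1/2} \cE \, \log\log \cE$ & $\cE^{3/2} \log^{-3/2} \cE$ & $\cE \log^{-1} \cE$ \\ \hline
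$l \geq 1000$ fixed & $\cE^{-1/2}$ & $\cE^{3/2}$ & $\cE$ \\ \hline
\end{tabular}

\smallskip
{\bf Table II:} The two-sided rates proved here.
\end{center}

The idea is to locate the peak from the values of $E$ alone, without approximating the solution.
After the linear wave is removed, the flux $w_\xi + w^2$ of the remaining front $w$ obeys the maximum principle.
This gives an upper bound on $E$ that falls short of $\frac{128}{3}k^3$ at early times, when the front is still wide,
and at late times, when its amplitude has decayed. A lower bound on $E$ at a single time then traps $T_*$ in between.

The individual tools are known. The change of variables in Lemma \ref{lemma-variables} is taken from \cite{P1},
and we verify it again. Comparison with shock solutions goes back to Il'in and Oleinik \cite{IO}.
The parabolic equation for the flux is classical; see \cite{BCS} for a recent use of the flux as an unknown.
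Our lower barrier is the exact solution for two merging shocks \cite[Chapter 4]{Whitham},
and the completion of the square in Lemma \ref{lemma-lower} is the device of Bogomol'nyi \cite{Bog}.
The contribution of this note is to combine them so that the convergence analysis is not needed.

Section 2 states the results. Section 3 introduces the variables and the comparison principle, and
Section 4 contains the two bounds on the enstrophy. Sections 5 and 6 conclude the proof
for $l \leq 4k$ and $l \geq 4k$, respectively.

\section{Main results}

Throughout the paper, $u_0$ is given by (\ref{data}) with $k \geq 1$ and $l \geq 1000$. We write
$$
\eta := \frac{\log l}{l} < 0.007, \qquad E_\infty := \frac{128}{3} k^3, \qquad K_\infty := \frac{8}{3} k^2.
$$
The numerical constants are not optimized. The initial enstrophy, computed in Lemma \ref{lemma-variables}, is
\begin{equation}
\label{E-initial}
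\cE = 16 k^2 l \left( \lambda - \frac{1}{3\lambda} \right) - 32 k^2 \asymp k^2 l.
\end{equation}

\begin{theorem}
\label{theorem-main}
The enstrophy of the solution of (\ref{Burgers})--(\ref{data}) attains its maximum over $t \geq 0$.
Let $T_*$ be any time at which it does so, and let $u_* = u(\cdot,T_*)$.
\begin{itemize}
\item[(i)] If $l \leq 4k$, then
\begin{equation}
\label{main-EK}
1 - 50 \eta \leq \frac{E(u_*)}{E_\infty} \leq 1 + \eta, \qquad
1 - 104 \eta \leq \frac{K(u_*)}{K_\infty} \leq 1,
\end{equation}
and, with the convention $\log 0 = -\infty$,
\begin{equation}
\label{main-T}
\frac{1}{24 k l} \log \frac{1 - l/(4k)}{51 \eta} \leq T_* \leq \frac{7 \log l}{k l}.
\end{equation}
\item[(ii)] If $l \geq 4k$, then
\begin{equation}
\label{main-steep}
1 \leq \frac{E(u_*)}{\cE} \leq 1 + \frac{4}{l}, \qquad
1 - \frac{4}{k} \leq \frac{K(u_*)}{K_\infty} \leq 1, \qquad T_* \leq \frac{1}{12 k l}.
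\end{equation}
If $l \geq 200 k$, then $T_* = 0$.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{corollary-rates}
Let $k \to \infty$.
\begin{itemize}
\item[(a)] If $l \asymp k$, then
$$
T_* = O(\cE^{-2/3} \log \cE), \qquad E(u_*) \asymp \cE, \qquad K(u_*) \asymp \cE^{2/3}.
$$
If also $\limsup l/k < 4$, for instance if $l = k$, then $T_* > 0$ and $T_* \asymp \cE^{-2/3} \log \cE$.
\item[(b)] If $l \asymp \log k$, then $T_* > 0$ and
$$
T_* \asymp \frac{\log\log \cE}{\cE^{1/2} \log^{1/2} \cE}, \qquad
E(u_*) \asymp \frac{\cE^{3/2}}{\log^{3/2} \cE}, \qquad K(u_*) \asymp \frac{\cE}{\log \cE}.
$$
In particular, $T_* = O(\cE^{-1/2} \log^{1/2} \cE)$.
\item[(c)] If $l \geq 1000$ is fixed, then $T_* \asymp \cE^{-1/2}$, $E(u_*) \asymp \cE^{3/2}$, and $K(u_*) \asymp \cE$.
\end{itemize}
\end{corollary}

\begin{proof}
In all three cases, Theorem \ref{theorem-main} gives $E(u_*) \asymp k^3$, $K(u_*) \asymp k^2$, and
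$T_* = O((kl)^{-1} \log l)$. If $l \to \infty$ and $\limsup l/k < 4$, the logarithm on the left of (\ref{main-T})
equals $\log l - \log\log l + O(1)$. If $l$ is fixed, it tends to $-\log(51\eta) > 0$.
In either case $T_* \asymp (kl)^{-1} \log l$. Finally, (\ref{E-initial}) gives $k \asymp \cE^{1/3}$ in (a) and
$k \asymp \cE^{1/2}$ in (c). In (b), it gives $\log \cE \asymp \log k$ and hence
$k \asymp \cE^{1/2} \log^{-1/2} \cE$.
\end{proof}

\begin{remark}
\label{remark-compare}
Parts (a) and (b) give the theorem of \cite{P1}. The order symbol of that paper stands for a pair of bounds in which the
lower constant is allowed to be zero. We have obtained positive lower constants for $E(u_*)$ and $K(u_*)$ throughout both
regimes. For $T_*$, two qualifications are unavoidable.

First, for $l \asymp \log k$ the rate in Table I holds only as an upper bound, by part (b).

Second, for $l \asymp k$ the ratio $l/k$ must be restricted, as it is in the proof in \cite{P1}, where $l = k$.
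By Theorem \ref{theorem-main}(ii), the rate in Table I is not attained for $l \geq 4k$, and the assertion $T_* > 0$
is false for $l = 200k$. We do not determine the exact value of $l$ at which $T_*$ becomes zero.
\end{remark}

\section{Burgers equation on a shrinking interval}

The function $u_0$ is odd, vanishes at $\pm\frac12$, and belongs to $C^1_{\rm per}(\T)$.
By the Cole--Hopf formula \cite{Cole,Hopf}, $u = -\psi_x/\psi$, where $\psi > 0$ solves the periodic heat equation
with the initial value $\exp(-\int_0^x u_0) \in C^2_{\rm per}(\T)$. Hence $u$ is odd, vanishes at $x = \pm \frac12$, and
is smooth for $t > 0$, while $u$ and $u_x$ are continuous for $t \geq 0$. We need no other information from this formula.

Following \cite{P1}, we write
\begin{equation}
\label{variables}
u(x,t) = p \left( 2x - w(\xi,\tau) \right), \qquad \xi = p x, \qquad
\tau = \frac{16 k^2 t}{1 + 16 k t}, \qquad p = \frac{4k}{1 + 16 k t}.
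\end{equation}
Then $p = 4(k - \tau)$ and $t = \tau/(16 k (k - \tau))$. The function $w$ is odd in $\xi$ and is defined on
$$
D := \left\{ (\xi,\tau) : \; |\xi| \leq p/2, \;\; 0 \leq \tau < k \right\}.
$$
We denote by $D_+$ the part of $D$ where $\xi \geq 0$, and set
$$
a := \frac{4k}{l}, \qquad I(\tau) := \int_0^{p/2} w_\xi^2 \, d\xi.
$$

\begin{lemma}
\label{lemma-variables}
The function $w$ satisfies
\begin{equation}
\label{w-equation}
w_\tau = 2 w w_\xi + w_{\xi\xi}, \qquad w(\pm p/2,\tau) = \pm 1, \qquad w(\xi,0) = w_0(\xi) := \lambda \tanh(\xi/a).
\end{equation}
Moreover, (\ref{E-initial}) holds and
\begin{equation}
\label{E-formula}
E(u) = p^3 I(\tau) - 2 p^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $p_t = -4p^2$, $\tau_t = p^2$, and $\xi_t = -4p\xi$, we have
$$
u_t = -4pu + 4p^2 \xi w_\xi - p^3 w_\tau, \qquad
2 u u_x = 4pu - 4p^2 \xi w_\xi + 2 p^3 w w_\xi, \qquad u_{xx} = -p^3 w_{\xi\xi}.
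$$
This gives the equation, and the initial and boundary values follow from those of $u$.
Squaring $u_x = 2p - p^2 w_\xi$ and using $\int_0^{p/2} w_\xi \, d\xi = 1$, we get
$E(u) = \int_0^{1/2} u_x^2 \, dx = 2p^2 - 4p^2 + p^3 I$.
Finally, $w_0' = (\lambda^2 - w_0^2)/(\lambda a)$, so that
$I(0) = \int_0^1 (\lambda^2 - s^2) \, ds/(\lambda a) = (\lambda^2 - \frac13)/(\lambda a)$. This yields (\ref{E-initial}).
\end{proof}

All estimates below rest on the weak maximum principle for the linear operator
$$
L := \partial_\tau - 2 w \partial_\xi - \partial_\xi^2.
$$
Let $g$ and $c$ be continuous on $D$ (or on $D_+$), with $g$ smooth and $Lg \leq c g$ in the interior.
If $g \leq 0$ at $\tau = 0$ and on the two lateral sides, then $g \leq 0$ everywhere. Indeed, on each set $\{\tau \leq \tau_0\}$ with $\tau_0 < k$,
the function $e^{-M\tau} g$ with $M > \max c$ cannot have a positive maximum.

From (\ref{w-equation}) we obtain $Lw = 0$, $L w_\xi = 2 w_\xi^2$, and $L(w^2) = -2 w_\xi^2$. In particular,
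\begin{equation}
\label{flux}
L(w_\xi + w^2) = 0.
\end{equation}

\begin{lemma}
\label{lemma-comparison}
Let $v$ be smooth on $D_+$ and satisfy
$$
v_\tau \leq 2 v v_\xi + v_{\xi\xi}, \qquad v(0,\tau) = 0, \qquad v \leq 1, \qquad v(\cdot,0) \leq w_0.
$$
Then $v \leq w$ on $D_+$.
\end{lemma}

\begin{proof}
The difference $g = v - w$ satisfies $Lg \leq 2 v_\xi g$, and $g \leq 0$ at $\tau = 0$, at $\xi = 0$, and at $\xi = p/2$.
\end{proof}

\begin{lemma}
\label{lemma-basic}
Let $\bar{a} := \max(a,1)$. Then
\begin{gather}
\label{basic-w}
\tanh(\xi/\bar{a}) \leq w \leq 1 \quad \mbox{\rm on } D_+, \\
\label{basic-slope}
w_\xi \geq 0 \quad \mbox{\rm on } D, \qquad w_\xi(\pm p/2,\tau) \leq 2/p, \\
\label{basic-K}
\tfrac16 p^2 - 2 p \bar{a} \leq K(u) \leq \tfrac16 p^2.
\end{gather}
\end{lemma}

\begin{proof}
Since $Lw = 0$, we have $|w| \leq 1$. The extreme values $\pm 1$ are taken on the lateral sides of $D$, so $w_\xi \geq 0$ there.
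As $w_0' > 0$ and $L w_\xi \geq 0$, it follows that $w_\xi \geq 0$ on $D$.

Lemma \ref{lemma-comparison} applies to $v = \tanh(\xi/\bar{a})$, for which
$2 v v_\xi + v_{\xi\xi} = 2 (1 - 1/\bar{a}) v v_\xi \geq 0$. This proves (\ref{basic-w}).
It also applies to the exact solution $v = 2\xi/p$, which lies below $w_0$ at $\tau = 0$ because $w_0$ is concave on $[0,2k]$.
Thus $w \geq 2\xi/p$ on $D_+$, with equality at $\xi = p/2$. Since $w_\xi$ is even, this completes (\ref{basic-slope}).

For $0 \leq x \leq \frac12$, we now have $2x \leq w \leq 1$, and therefore
$$
(1 - 2x)^2 - 2 (1 - w) \leq (w - 2x)^2 \leq (1 - 2x)^2.
$$
By (\ref{basic-w}), $1 - w \leq 2 e^{-2px/\bar{a}}$.
Inserting these bounds in $K(u) = p^2 \int_0^{1/2} (w - 2x)^2 \, dx$ gives (\ref{basic-K}).
\end{proof}

\section{Bounds on the enstrophy}

In this section, we assume that $l \leq 4k$, that is, $a \geq 1$.

\subsection{Upper bound at all times}

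\begin{lemma}
\label{lemma-upper}
Let $\varepsilon(\tau) := (1 - 1/a) e^{-6\tau/a}$. For all $\tau \in [0,k)$,
\begin{equation}
\label{upper}
E(u) \leq E_\infty \left( 1 - \frac{\tau}{k} \right)^3 \left( 1 + \eta - \varepsilon(\tau) \right).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta = \tanh(\xi/a)$ and $\phi = \sech^2(\xi/a) = 1 - \theta^2$. We claim that
\begin{equation}
\label{flux-bound}
g := w_\xi + w^2 + \varepsilon \phi - \lambda^2 - \frac{2}{p} \leq 0 \quad \mbox{\rm on } D.
\end{equation}
We have $\phi' = -2\theta\phi/a$ and $\phi'' = (4\theta^2 - 2\phi)\phi/a^2 \geq -2\phi/a^2$. Since $|w| \leq 1$ and $a \geq 1$,
$$
L(\varepsilon \phi) \leq \varepsilon \phi \left( -\frac{6}{a} + \frac{4}{a} + \frac{2}{a^2} \right) \leq 0.
$$
The function $2/p$ increases with $\tau$, so (\ref{flux}) gives $Lg \leq 0$. At $\tau = 0$,
$$
w_0' + w_0^2 + \varepsilon(0) \phi = \lambda^2 - (\lambda - 1) \left( \lambda + 1 - \frac1a \right) \phi \leq \lambda^2.
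$$
On the lateral sides, $w_\xi + w^2 \leq 2/p + 1$ by (\ref{basic-slope}), and
$$
\varepsilon \phi \leq e^{-4\tau/a} \cdot 4 e^{-p/a} = 4 e^{-l} \leq \frac{1}{\sinh^2(l/2)} = \lambda^2 - 1.
$$
The maximum principle now proves (\ref{flux-bound}).

By (\ref{basic-w}), $\phi \geq 1 - w^2$. Hence (\ref{flux-bound}) implies
$$
w_\xi \leq (1 - \varepsilon)(1 - w^2) + \lambda^2 - 1 + \frac{2}{p}.
$$
We multiply by $w_\xi \geq 0$ and integrate over $[0,p/2]$, where $w$ runs from $0$ to $1$:
$$
I(\tau) \leq \frac23 (1 - \varepsilon) + \lambda^2 - 1 + \frac{2}{p}.
$$
The term $2/p$ cancels the last term of (\ref{E-formula}). Since $\frac23 p^3 = E_\infty (1 - \tau/k)^3$ and
$\frac32 (\lambda^2 - 1) \leq \eta$, we obtain (\ref{upper}).
\end{proof}

\subsection{Lower bound at one time}

\begin{lemma}
\label{lemma-lower}
At the time $\tau_1 := 4 a \log l = 16 \eta k$, we have $E(u) \geq (1 - 50\eta) E_\infty$.
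\end{lemma}

\begin{proof}
Let $A = 1 - 1/l$, and define $r$ by $\tanh(r/a) = A$. Then $r = \frac{a}{2} \log(2l - 1) \leq a \log l$, so that
$B := \sinh(Ar) \leq l^a$. The function
$$
v(\xi,\tau) = \frac{A \sinh(A\xi)}{\cosh(A\xi) + B e^{-A^2 \tau}}
= \partial_\xi \log \left( e^{A^2 \tau} \cosh(A\xi) + B \right)
$$
is the logarithmic derivative of a positive solution of the heat equation. Hence it solves $v_\tau = 2 v v_\xi + v_{\xi\xi}$.
It vanishes at $\xi = 0$ and satisfies $v \leq A < 1$.

For $\xi \geq r$, we have $v(\xi,0) \leq A \leq \tanh(\xi/a)$. For $0 \leq \xi \leq r$, the convexity of $\sinh$ and the concavity of $\tanh$ give
$$
v(\xi,0) \leq A \, \frac{\sinh(A\xi)}{\sinh(Ar)} \leq A \, \frac{\xi}{r} \leq \tanh(\xi/a).
$$
Thus $v(\cdot,0) \leq w_0$, and $v \leq w$ on $D_+$ by Lemma \ref{lemma-comparison}.
Since $A^2 \geq \frac12$, we have $B e^{-A^2 \tau_1} \leq l^{-a} \leq 1/l$. Therefore, with $b := 1 - 2/l$,
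\begin{equation}
\label{w-lower}
w(\xi,\tau_1) \geq \frac{A \tanh(A\xi)}{1 + 1/l} \geq b \tanh(b\xi), \qquad 0 \leq \xi \leq p/2.
\end{equation}

Let $h(s) = \max(b^2 - s^2,0)$. At the time $\tau_1$, (\ref{w-lower}) gives $0 \leq h(w) \leq b^2 \sech^2(b\xi)$.
Integrating the inequality $w_\xi^2 \geq 2 h(w) w_\xi - h(w)^2$, we find
$$
I(\tau_1) \geq 2 \int_0^1 h(s) \, ds - b^4 \int_0^\infty \sech^4(b\xi) \, d\xi = \frac43 b^3 - \frac23 b^3 = \frac23 b^3.
$$
Moreover, $2p^2 \leq 32 k^2 \leq 3 E_\infty/l$ because $l \leq 4k$. By (\ref{E-formula}),
$$
\frac{E(u)}{E_\infty} \geq (1 - 16\eta)^3 \left( 1 - \frac{2}{l} \right)^3 - \frac{3}{l}
\geq 1 - 48 \eta - \frac{9}{l} \geq 1 - 50\eta,
$$
where the last step uses $\log l \geq 6$.
\end{proof}

\section{Proof of Theorem \ref{theorem-main}: Case $l \leq 4k$}

The enstrophy is continuous for $t \geq 0$ and positive at $t = 0$. By (\ref{upper}), it tends to zero as $t \to \infty$.
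Hence its maximum is attained. Let $\tau_*$ correspond to $T_*$ under (\ref{variables}).
Lemmas \ref{lemma-upper} and \ref{lemma-lower} give
$$
1 - 50\eta \leq \frac{E(u_*)}{E_\infty} \leq \left( 1 - \frac{\tau_*}{k} \right)^3 \left( 1 + \eta - \varepsilon(\tau_*) \right).
$$
This contains the bounds on $E(u_*)$ in (\ref{main-EK}). Since $0 \leq \varepsilon < 1$, the right-hand side is at most
$1 + \eta - \tau_*/k$, and also at most $1 + \eta - \varepsilon(\tau_*)$. Consequently,
\begin{equation}
\label{trap}
\frac{\tau_*}{k} \leq 51 \eta < \frac12, \qquad \left( 1 - \frac{l}{4k} \right) e^{-6\tau_*/a} \leq 51 \eta.
\end{equation}
Recall that $T_* = \tau_*/(16 k (k - \tau_*))$. The two inequalities in (\ref{trap}) yield, respectively,
$$
T_* \leq \frac{\tau_*}{8k^2} \leq \frac{7\eta}{k} \qquad \mbox{\rm and} \qquad
T_* \geq \frac{\tau_*}{16 k^2} \geq \frac{a}{96 k^2} \log \frac{1 - l/(4k)}{51\eta},
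$$
which is (\ref{main-T}). At the time $\tau_*$, we have
$$
(1 - 102\eta) K_\infty \leq \frac{p^2}{6} \leq K_\infty, \qquad 2 p a \leq \frac{12}{l} K_\infty \leq 2 \eta K_\infty.
$$
The bounds on $K(u_*)$ in (\ref{main-EK}) now follow from (\ref{basic-K}). This proves part (i).

\section{Proof of Theorem \ref{theorem-main}: Case $l \geq 4k$}

Here $a \leq 1$, and only an upper bound on the enstrophy is needed. The function
$$
g = w_\xi - \frac{\lambda^2 - w^2}{a} - \frac{2}{p}
$$
satisfies $Lg \leq 2 (1 - 1/a) w_\xi^2 \leq 0$. It is nonpositive at $\tau = 0$ because $w_0' = (\lambda^2 - w_0^2)/(\lambda a)$,
and on the lateral sides by (\ref{basic-slope}). Hence $g \leq 0$. Multiplying by $w_\xi \geq 0$ and integrating, we get
$I(\tau) \leq (\lambda^2 - \frac13)/a + 2/p$. By (\ref{E-formula}) and (\ref{E-initial}),
\begin{equation}
\label{upper-steep}
E(u) \leq \frac{p^3}{a} \left( \lambda^2 - \frac13 \right) = \frac{\lambda (\cE + 32 k^2)}{(1 + 16 k t)^3}
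\leq \frac{(1 + 4/l) \, \cE}{(1 + 16 k t)^3}.
\end{equation}
The last step uses $\lambda \leq (1 + 4/l)(1 - 3/l)$ and $\cE \geq (1 - 3/l)(\cE + 32k^2)$;
the latter holds because $\cE + 32 k^2 \geq \frac{32}{3} k^2 l$.

It follows that the maximum of $E$ is attained. Since $E(u_*) \geq \cE$, (\ref{upper-steep}) gives
$(1 + 16 k T_*)^3 \leq 1 + 4/l$ and the bounds on $E(u_*)$ and $T_*$ in (\ref{main-steep}).
At the time $T_*$, we have $(1 - 1/k) K_\infty \leq p^2/6 \leq K_\infty$ and $2p \leq 3K_\infty/k$.
Thus (\ref{basic-K}) with $\bar{a} = 1$ gives the bounds on $K(u_*)$.

It remains to show that $T_* = 0$ for $l \geq 200k$. We use the enstrophy balance at the peak, as in \cite{TD},
together with the total variation, as in \cite{AD}. Suppose that $T_* > 0$. At this time, let
$m = \|u_x\|_{L^\infty}$ and $V = \|u_x\|_{L^1}$. Then
$$
0 = \frac{dE}{dt} = -\int_{\T} \left( u_{xx}^2 + u_x^3 \right) dx
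\quad \Rightarrow \quad \|u_{xx}\|_{L^2}^2 \leq m \|u_x\|_{L^2}^2.
$$
Since $u_x$ is periodic and has a zero, $m^2 \leq \|u_x\|_{L^2} \|u_{xx}\|_{L^2}$. Also, $\|u_x\|_{L^2}^2 \leq mV$.
Hence $m^4 \leq m \|u_x\|_{L^2}^4 \leq m^3 V^2$, so that $m \leq V^2$ and $2E(u_*) \leq V^3$.
The function $u_x = 2p - p^2 w_\xi$ has zero mean and does not exceed $8k$, which gives $V \leq 16k$.
Therefore $E(u_*) \leq 2048 k^3$. On the other hand, for $l \geq 200k$,
$$
\cE \geq \frac{32}{3} k^2 l \left( 1 - \frac{3}{l} \right) > 2100 k^3.
$$
This contradicts $E(u_*) \geq \cE$ and completes the proof of Theorem \ref{theorem-main}.

\end{document}
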